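\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newtheorem*{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\card}{\operatorname{card}}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\theenumi}

\begin{document}

\title[Sharp comparison of orbits]{Sharp comparison of orbits near superattracting fixed points of quasiregular mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how far one orbit can lag behind another near a fixed point $x_0$ of an $n$-dimensional quasiregular mapping with $|f(x)-x_0|=O(|x-x_0|^\lambda)$, where $\lambda>1$. Fletcher and Nicks showed that the lag is bounded when the local index exceeds the inner dilatation. We remove this hypothesis. After $k$ iterations the lag is at most $\log^*k+O(1)$ if the index equals the inner dilatation, and at most $\log k/\log q+O(1)$ if it is smaller, where $q$ is an explicit cross-ratio. Both bounds are attained in every dimension, up to the additive constant. For fixed points of high index we also find the size of the iterates up to a bounded factor. These results have applications to the fast escaping set of a mapping of polynomial type.
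\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
By B\"ottcher's Theorem, a non-constant holomorphic function is conformally conjugate to $z\mapsto z^d$ near a fixed point at which its derivative vanishes; see \cite{Milnor}. One consequence is that nearby orbits all approach the fixed point at essentially the same speed: each overtakes any other if given a fixed number of extra iterations. This article asks how much of this survives for quasiregular mappings of $\R^n$, $n\ge2$, whose general theory can be found in \cite{Rickman}.

Let $E\subseteq\R^n$ be a domain, let $f:E\to\R^n$ be non-constant and quasiregular, and let $f(x_0)=x_0$. We write $i(x_0,f)$ for the local index and $K_I(f)$, $K_O(f)$ for the inner and outer dilatations, and we put
\begin{equation}\label{munu}
\mu=\left(\frac{i(x_0,f)}{K_I(f)}\right)^{1/(n-1)},\qquad \nu=\bigl(K_O(f)\,i(x_0,f)\bigr)^{1/(n-1)}.
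\end{equation}

\begin{definition}
As in \cite{FP2}, the fixed point $x_0$ is \emph{superattracting} if $|f(x)-x_0|=o(|x-x_0|)$ as $x\to x_0$. We say that it is superattracting \emph{with exponent} $\lambda>1$ if
\[ |f(x)-x_0|=O(|x-x_0|^\lambda)\quad\text{as }x\to x_0. \]
As in \cite{FN}, it is \emph{strongly superattracting} if $i(x_0,f)>K_I(f)$, that is, if $\mu>1$. The basin $\A(x_0)$ consists of the points whose orbits stay in $E$ and tend to $x_0$, and $O^-(x_0)$ consists of the points whose orbits land on $x_0$.
\end{definition}

By Theorem~\ref{thm:holder} below, every exponent satisfies $\lambda\le\nu$, and a strongly superattracting fixed point has exponent $\mu$. Having an exponent is a much weaker condition than being strongly superattracting. For example, $x\mapsto|x|x$ has exponent $2$ at the origin, although its local index is $1$.

Fletcher and Nicks \cite[Theorem~1.2]{FN} proved that if $x_0$ is strongly superattracting and $x,y\in\A(x_0)\setminus O^-(x_0)$, then there are constants $N$ and $\alpha$ such that
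\begin{equation}\label{FN}
|f^{k+N}(y)-x_0|<|f^k(x)-x_0|\qquad\text{and}\qquad \frac1\alpha<\frac{\log|f^k(x)-x_0|}{\log|f^k(y)-x_0|}<\alpha
\end{equation}
for all large $k$, the second estimate being uniform on compact sets. More is known for special planar mappings. B\"ottcher coordinates were constructed by Jiang \cite{Jiang} at integrable asymptotically conformal fixed points, by Fletcher and Fryer \cite{FF} for degree two maps of constant complex dilatation, and by Fletcher and Pratscher \cite{FP2} for maps that have a single generalized derivative and satisfy further regularity conditions. Broderius and Fletcher \cite{BF} obtained a Green's function for the maps of \cite{FF}. For general quasiregular mappings, \eqref{FN} is the best comparison of orbits that we know of.

\subsection{Statement of results}
Let $\log^*k$ be the least number of times that the natural logarithm must be applied to $k$ to give a number at most $1$. Given $0<\mu\le\nu$ and $1<\lambda\le\nu$, we define, for $k\ge1$,
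\begin{equation}\label{Lambda}
\Lambda(k)=\begin{cases}
0&\text{if $\mu>1$ or $\lambda=\nu$},\\
\log^*k&\text{if $\mu=1$ and $\lambda<\nu$},\\
\log k/\log q&\text{if $\mu<1$ and $\lambda<\nu$},
\end{cases}
\end{equation}
where, in the last case,
\[ q=\frac{\log\nu}{\log(\nu/\lambda)}\cdot\frac{\log(\lambda/\mu)}{\log(1/\mu)}>1 \]
is a cross-ratio of the points $\log\mu<0<\log\lambda<\log\nu$. Our main result assumes no relation between the local index and the dilatation.

\begin{theorem}\label{thm:main}
Let $f:E\to\R^n$ be non-constant and quasiregular, and let $x_0$ be a superattracting fixed point with exponent $\lambda>1$. Define $\Lambda$ by \eqref{munu} and \eqref{Lambda}. For each compact set $F\subseteq\A(x_0)\setminus O^-(x_0)$ there exist $N_0,j\in\N$ and $\alpha>1$ such that the following hold for all $x,y\in F$ and $k\ge j$.
\begin{enumerate}
\item For every integer $N\ge\Lambda(k)+N_0$,
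\[ |f^{k+N}(y)-x_0|<|f^k(x)-x_0|. \]
\item We have
\[ \frac{1}{\alpha\,\nu^{\Lambda(k)}}<\frac{\log|f^k(x)-x_0|}{\log|f^k(y)-x_0|}<\alpha\,\nu^{\Lambda(k)}. \]
\end{enumerate}
\end{theorem}

The case $\mu>1$ is the theorem of Fletcher and Nicks. When $\mu\le1$ and $\lambda<\nu$, iterating the H\"older estimates gives only a lag of order $k$ in (i) and a bound of order $(\nu/\lambda)^k$ in (ii). The next result shows that in these cases $\Lambda$ is exactly the right function.

\begin{theorem}\label{thm:sharp}
Let $n\ge2$, $0<\mu\le1$ and $\lambda>1$. There exist $\nu>\lambda$ and a quasiregular map $f:\R^n\to\R^n$, with $|f(x)|\le|x|^\lambda$ for all $x$ and with \eqref{munu} holding at $x_0=0$, that has the following properties. For some $x,y\in\A(0)\setminus O^-(0)$, $N_0\in\N$ and $\alpha>1$,
\begin{enumerate}
\item $|f^{k+N}(y)|>|f^k(x)|$ whenever $k\ge1$ and $0\le N\le\Lambda(k)-N_0$;
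\item for infinitely many $k$,
\[ \frac{\log|f^k(x)|}{\log|f^k(y)|}>\frac{\nu^{\Lambda(k)}}{\alpha}. \]
\end{enumerate}
When $n=2$, there is such a map with $i(0,f)=d$ and $K_I(f)=K_O(f)=K$ for any $d\in\N$, $K\ge d$ and $1<\lambda<dK$.
\end{theorem}

In particular, both parts of \eqref{FN} can fail as soon as $i(x_0,f)=K_I(f)$, although they can then fail only extremely slowly. For a numerical example with smaller index, take $n=2$, $i(x_0,f)=\lambda=2$ and $K=4$. Then $q=3$, so the worst possible lag is $\log_3k+O(1)$ and the worst possible ratio of logarithms is of order $k^{\log8/\log3}$.

At a strongly superattracting fixed point we can strengthen the conclusion \eqref{FN}, by estimating the distances to $x_0$ themselves in place of their logarithms.

\begin{theorem}\label{thm:bottcher}
Let $x_0$ be a strongly superattracting fixed point of a non-constant quasiregular map $f:E\to\R^n$. There exist an increasing homeomorphism $\rho$ of $[0,\infty)$ and a continuous function $\beta:\A(x_0)\to[0,\infty)$, vanishing exactly on $O^-(x_0)$, such that $\beta\circ f=\rho\circ\beta$ and the following hold with a constant $C$ depending only on $n$, $K_I(f)$, $K_O(f)$ and $i(x_0,f)$.
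\begin{enumerate}
\item On any compact subset of $\A(x_0)$ we have, for all large $k$,
\[ C^{-1}\rho^k(\beta(x))\le|f^k(x)-x_0|\le C\rho^k(\beta(x)). \]
\item If $0<\beta(y)\le\beta(x)$ and $T=\beta(y)/\beta(x)$, then for all large $k$,
\[ C^{-2}\,T^{\nu^k}\le\frac{|f^k(y)-x_0|}{|f^k(x)-x_0|}\le C^2\,T^{\mu^k}. \]
\end{enumerate}
\end{theorem}

Thus the quotient in (ii) either tends to zero doubly exponentially, or eventually lies between bounds that are independent of $x$ and $y$. At the other extreme, a weaker comparison holds even if there is no exponent.

\begin{theorem}\label{thm:weak}
Let $x_0$ be a superattracting fixed point of a non-constant quasiregular map $f:E\to\R^n$, and let $x,y\in\A(x_0)\setminus O^-(x_0)$. For every $\eps>0$ we have
$|f^{k+\lceil\eps k\rceil}(y)-x_0|<|f^k(x)-x_0|$ for all large $k$. Moreover,
\[ \log\log\frac1{|f^k(x)-x_0|}-\log\log\frac1{|f^k(y)-x_0|}=o(k)\quad\text{as }k\to\infty. \]
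\end{theorem}

An example in \cite[Section~1.2]{FN} shows that the upper and lower limits of the sequence $\frac1k\log\log(1/|f^k(x)-x_0|)$ may differ. By Theorem~\ref{thm:weak}, neither limit depends on $x$.

\begin{rem}
The proofs treat $\log(1/|f^k(x)-x_0|)$ as a pseudo-orbit of an increasing real function, and estimate the time that one pseudo-orbit needs to gain a full step on another. This is related in spirit to the work of Gorodetski and Kleptsyn \cite{GK} on log-H\"older continuity of rotation numbers. The exact form of $\Lambda$ comes from splitting each gain into two halves, one estimated forwards in time and the other backwards.
\end{rem}

\subsection{Applications to polynomial type mappings}
A quasiregular map $f:\R^n\to\R^n$ has \emph{polynomial type} if $f(x)\to\infty$ as $x\to\infty$. Its degree $\deg f$, the largest number of preimages of a point, is then finite. Let $I(f)$ be the set of points whose orbits tend to infinity, and let $M^k(r,f)$ be the $k$th iterate of $r\mapsto\max_{|x|=r}|f(x)|$. For any $R$ such that $M^k(R,f)\to\infty$, the \emph{fast escaping set} \cite{BDF,FN} is
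\[ A(f)=\{x:\text{for some $N\in\N$, }|f^{k+N}(x)|>M^k(R,f)\text{ for all }k\in\N\}. \]
It was shown in \cite[Theorem~1.4]{FN} that $I(f)=A(f)$ if $\deg f>K_I(f)$. We show that the inequality must be strict, and give a substitute for use when it fails. Here $\mu$ and $\nu$ are defined with $\deg f$ in place of the local index.

\begin{theorem}\label{thm:poly}
Let $n\ge2$ and $\lambda>1$.
\begin{enumerate}
\item Let $f:\R^n\to\R^n$ be quasiregular with $\liminf_{x\to\infty}|f(x)|/|x|^\lambda>0$, and suppose that $M^k(R,f)\to\infty$. For each $x\in I(f)$ there exists $N_0$ such that
\[ |f^{k+N}(x)|>M^k(R,f) \]
for all large $k$ and all integers $N\ge\Lambda(k)+N_0$.
\item For every $\mu\in(0,1]$ there is a map as in \emph{(i)} with $\deg f=\mu^{n-1}K_I(f)$ and $I(f)\ne A(f)$.
\end{enumerate}
\end{theorem}

\section{Preliminaries}

A continuous map $f\in W^{1,n}_{\mathrm{loc}}(E,\R^n)$ is \emph{quasiregular} if $|f'|^n\le KJ_f$ almost everywhere for some $K\ge1$. The least such $K$ is $K_O(f)$, while $K_I(f)$ is the least $K\ge1$ such that $J_f\le K\min_{|h|=1}|f'h|^n$ almost everywhere. The \emph{local index} $i(x,f)$ is the infimum of $\sup_y\card(f^{-1}(y)\cap U)$ over the neighbourhoods $U$ of $x$.

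From now on the fixed point is $x_0=0$. We write
\[ l(r)=\min_{|x|=r}|f(x)|,\qquad L(r)=\max_{|x|=r}|f(x)|,\qquad \tau(x)=\log\frac1{|x|}. \]
In the following two known results, $f$ is non-constant and quasiregular, $f(0)=0$, and $\mu,\nu$ are given by \eqref{munu}.

\begin{theorem}[{\cite[Theorem III.4.7]{Rickman}}]\label{thm:holder}
There are $a,b>0$ such that $a|x|^\nu\le|f(x)|\le b|x|^\mu$ for all $x$ near $0$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.1]{FN}}]\label{thm:shell}
There are $r_0>0$ and $c>0$, with $c$ depending only on $n$, $K_O(f)$ and $i(0,f)$, such that for $0<r<r_0$ and $0<T\le1$,
\[ \frac{L(r)}{l(Tr)}\ge T^{-\mu},\qquad \frac{l(r)}{L(Tr)}\le T^{-\nu},\qquad L(r)\le e^c\,l(r). \]
\end{theorem}

For the examples in dimensions $n\ge3$ we also use the fact that, in any dimension, there is a volume preserving bi-Lipschitz map of the closed unit ball onto a closed cube \cite{GHKR}.

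\section{Local behaviour of quasiregular mappings}

We first replace $l$ and $L$ by one function that satisfies the bounds of Theorem~\ref{thm:shell} with no error. The mean radius of the image of a ball is not suitable, since in logarithmic coordinates it need not be bi-Lipschitz \cite{FP1}. We use instead an asymmetric form of McShane's extension formula \cite{McShane}.

\begin{lemma}\label{lem:model}
In the setting of Theorem~\ref{thm:shell}, there is a function $\phi:\R\to\R$ such that
\begin{equation}\label{slopes}
\mu(t-s)\le\phi(t)-\phi(s)\le\nu(t-s)\quad\text{for all }s\le t,
\end{equation}
and
\begin{equation}\label{approx}
|\tau(f(x))-\phi(\tau(x))|\le c\quad\text{for }0<|x|<r_0.
\end{equation}
\end{lemma}

\begin{proof}
For $t>t_*=\log(1/r_0)$, put $\phi_-(t)=-\log L(e^{-t})$ and $\phi_+(t)=-\log l(e^{-t})$, so that $\phi_-\le\phi_+\le\phi_-+c$. The function $\omega(u)=\max\{\mu u,\nu u\}$ is subadditive on $\R$, and
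\[ \phi_-(t)\le\phi_+(s)+\omega(t-s)\quad\text{for all }s,t>t_*. \]
Indeed, this is the first inequality of Theorem~\ref{thm:shell} when $t\le s$, and the second when $t\ge s$. For $t\in\R$, define
\[ \phi(t)=\inf_{s>t_*}\bigl(\phi_+(s)+\omega(t-s)\bigr). \]
Then $\phi_-\le\phi\le\phi_+$ on $(t_*,\infty)$, which gives \eqref{approx}. Subadditivity gives $\phi(t)\le\phi(t')+\omega(t-t')$ for all $t,t'\in\R$. Hence $\phi$ is finite everywhere and satisfies \eqref{slopes}.
\end{proof}

\section{Iteration near superattracting fixed points}\label{sect:iter}

Fix $c>0$ and a function $\phi$ satisfying \eqref{slopes}, where $0<\mu\le\nu$ and $\nu>1$. A \emph{chain} is a sequence $(t_k)_{k\ge0}$ in $[1,\infty)$ such that $|t_{k+1}-\phi(t_k)|\le c$ for all $k$. With $c_1=(|\phi(0)|+c)/(\nu-1)$, every chain satisfies $t_{k+1}+c_1\le\nu(t_k+c_1)$, and so
\begin{equation}\label{growth}
t_{k+N}\le(1+c_1)\nu^Nt_k\quad\text{for all }k,N\ge0.
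\end{equation}

\begin{lemma}\label{lem:two}
Let $(u_k)$ and $(v_k)$ be chains with $u_p\le v_p$ for some $p$. Then
\begin{align}
u_k-v_k&\le\frac{2c}{\nu-1}\,\nu^{k-p}&&\text{for }k\ge p,\label{forward}\\
u_k-v_k&\le2c\sum_{j=1}^{p-k}\mu^{-j}&&\text{for }0\le k\le p.\label{backward}
\end{align}
\end{lemma}

\begin{proof}
Let $e_k=\max\{u_k-v_k,0\}$. By \eqref{slopes} we have $e_{k+1}\le\nu e_k+2c$ and $\mu e_k\le e_{k+1}+2c$. Starting from $e_p=0$, we iterate the first inequality forwards and the second backwards.
\end{proof}

Given increasing chains $(t_k)$ and $(s_k)$, the first time at which the lag reaches $N$ is
\begin{equation}\label{kN}
k_N=\min\{k\ge0:t_k\ge s_{k+N}\},
\end{equation}
where $\min\emptyset=\infty$. Note that $k_N\le k_{N+1}$.

\begin{proposition}\label{prop:lag}
Let $1<\lambda\le\nu$ and $S\ge1$. There exists $N_0$ with the following property. If $(t_k)$ and $(s_k)$ are chains such that $t_0\le S$, and $t_{k+1}\ge\lambda t_k$ and $s_{k+1}\ge\lambda s_k$ for all $k$, then
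\[ t_k<s_{k+N}\quad\text{whenever $k\ge1$ and $N\ge\Lambda(k)+N_0$.} \]
\end{proposition}

\begin{proof}
All constants in this proof are independent of the chains and of $N$. If $k_N$ is finite, then by \eqref{growth},
\[ \lambda^N\le s_{k_N+N}\le t_{k_N}\le(1+c_1)S\nu^{k_N}. \]
Hence $k_N\to\infty$ as $N\to\infty$, uniformly in the chains. Since $\Lambda$ is non-decreasing, it is enough to find a constant $N_1$ such that
\begin{equation}\label{goal}
N\le\Lambda(k_N)+N_1\quad\text{whenever $N\ge N_1$ and $k_N<\infty$.}
\end{equation}

Suppose that $k_N\ge1$ and $k_{N+1}<\infty$. Put $p=k_N-1$ and $r=k_{N+1}$, so that
\[ t_p<s_{p+N}\qquad\text{and}\qquad s_{r+N+1}\le t_r. \]
The inequality $2t_k\ge s_{k+N}+s_{k+N+1}$ fails for $k=p$ and holds for $k=r$. Choose $m$ with $p<m\le r$ such that it fails for $k=m-1$ and holds for $k=m$. Then
\[ 2t_m\ge(1+\lambda)s_{m+N}\qquad\text{and}\qquad 2t_{m-1}<(1+1/\lambda)s_{m+N}. \]
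With $\delta=(\lambda-1)/(\lambda+1)$, these give $t_m-s_{m+N}\ge\delta t_m$ and $s_{m+N}-t_{m-1}\ge\delta t_{m-1}$. We apply \eqref{forward} to $(t_k)$ and $(s_{k+N})$ from time $p$, and \eqref{backward} to $(s_{k+N+1})$ and $(t_k)$ from time $r$. As $t_k\ge\lambda^k$, we obtain
\begin{align}
\delta\lambda^m&\le\frac{2c}{\nu-1}\,\nu^{m-p},\label{half1}\\
\delta\lambda^{m-1}&\le2c\sum_{j=1}^{r-m+1}\mu^{-j}.\label{half2}
\end{align}
We now consider the three cases in \eqref{Lambda}.

If $\lambda=\nu$, then \eqref{half1} bounds $p$, and if $\mu>1$, then \eqref{half2} bounds $m$. Either way $k_N$ is bounded by a constant, and hence so is $N$. Thus $k_N=\infty$ for all $N$ beyond a constant, which proves \eqref{goal}.

If $\mu=1$ and $\lambda<\nu$, then \eqref{half2} and $m\ge k_N\ge1$ give $k_{N+1}\ge\gamma\lambda^{k_N}$, where $\gamma=\delta/(2c\lambda)$. Put $w_N=\kappa k_N$, where $\kappa=\min\{1,\frac12\log\lambda\}$. For a suitable $N_1$ and all $N\ge N_1$,
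\[ w_{N+1}\ge\kappa\gamma e^{2w_N}\ge e^{w_N}. \]
Therefore $\log^*k_N\ge\log^*w_N\ge N-N_1$, which is \eqref{goal}.

If $\mu<1$ and $\lambda<\nu$, then taking logarithms in \eqref{half1} and \eqref{half2} gives
\[ m\log\frac\nu\lambda\ge k_N\log\nu-O(1),\qquad k_{N+1}\log\frac1\mu\ge m\log\frac\lambda\mu-O(1). \]
Hence $k_{N+1}-c_2\ge q(k_N-c_2)$ for some constant $c_2>0$. If $N_1$ is so large that $k_{N_1}\ge c_2+1$, then $k_N\ge q^{N-N_1}$ for $N\ge N_1$, and again \eqref{goal} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Conjugating $f$ by a dilation does not change $\mu$ or $\nu$, and it changes $\log|f^k(x)|$ only by an additive constant. We may therefore assume that $|f(x)|\le|x|^\lambda$ on an open ball $V$ about $0$ of radius less than $\min\{r_0,1/e\}$. Take $\phi$ from Lemma~\ref{lem:model}.

The open sets $f^{-k}(V)$ increase and cover $\A(0)$, so for some $k_0$ the set $f^{k_0}(F)$ is a compact subset of $V\setminus\{0\}$. Let $S$ be the maximum of $\tau$ on this set. For $x,y\in F$, the sequences
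\[ t_k=\tau(f^{k+k_0}(x)),\qquad s_k=\tau(f^{k+k_0}(y)) \]
are chains by \eqref{approx}, and they satisfy the hypotheses of Proposition~\ref{prop:lag}. Since $\Lambda(k-k_0)\le\Lambda(k)$, part (i) follows for all $k>k_0$.

Taking $N=\lceil\Lambda(k)\rceil+N_0$ in part (i) and using \eqref{growth}, we get
\[ \tau(f^k(x))<\tau(f^{k+N}(y))\le(1+c_1)\nu^{N_0+1}\nu^{\Lambda(k)}\tau(f^k(y)). \]
This is the upper bound in (ii), and the lower bound follows by symmetry.
\end{proof}

The next proof is the telescoping argument behind B\"ottcher's Theorem (compare \cite{Milnor,FP2}), applied to the modulus alone.

\begin{proof}[Proof of Theorem~\ref{thm:bottcher}]
Take $\phi$ from Lemma~\ref{lem:model}, and put $\rho(e^{-t})=e^{-\phi(t)}$ and $\rho(0)=0$. By \eqref{slopes}, $\rho$ is an increasing homeomorphism of $[0,\infty)$ and
\begin{equation}\label{rho}
T^\nu\le\rho(Tr)/\rho(r)\le T^\mu\quad\text{for $r>0$ and $0<T\le1$.}
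\end{equation}
Let $V$ be an open ball about $0$, of radius less than $r_0$, on which $|f(x)|\le|x|/2$. On $V\setminus\{0\}$ define $G_k=\phi^{-k}\circ\tau\circ f^k$. As $\phi^{-1}$ is Lipschitz with constant $1/\mu<1$, it follows from \eqref{approx} that $|G_{k+1}-G_k|\le c\mu^{-k-1}$. Thus $G_k$ converges uniformly to a continuous function $G$ with
\[ G\circ f=\phi\circ G\qquad\text{and}\qquad|G-\tau|\le c/(\mu-1). \]
Put $\beta=e^{-G}$, $\beta(0)=0$ and $C=e^{c/(\mu-1)}$. Then $\beta$ is continuous on $V$, where it satisfies $\beta\circ f=\rho\circ\beta$ and $C^{-1}\beta(x)\le|x|\le C\beta(x)$. The formulas $\beta=\rho^{-k}\circ\beta\circ f^k$ on $f^{-k}(V)$ are consistent, and they extend $\beta$ continuously to $\A(0)$ with the same functional equation and with zero set $O^-(0)$. Part (i) holds as soon as $f^k(x)\in V$, and part (ii) follows from (i) and \eqref{rho}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
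Take $\phi$ from Lemma~\ref{lem:model}, and note that $\nu>1$ by Theorem~\ref{thm:holder}. For large $k_0$, the sequences $t_k=\tau(f^{k+k_0}(x))$ and $s_k=\tau(f^{k+k_0}(y))$ are increasing chains, and $s_{k+1}-s_k\to\infty$. Define $k_N$ by \eqref{kN}. Then $k_N\ge1$ for large $N$. If also $r=k_{N+1}$ is finite, then \eqref{forward} with $p=k_N-1$ gives
\[ s_{r+N+1}-s_{r+N}\le t_r-s_{r+N}\le\frac{2c}{\nu-1}\,\nu^{k_{N+1}-k_N+1}. \]
So either $k_N=\infty$ for large $N$, or $k_{N+1}-k_N\to\infty$. In both cases $k_N/N\to\infty$, and hence $t_k<s_{k+\lceil\eps k\rceil}$ for all large $k$. This gives the first assertion. By \eqref{growth} it also gives $\log t_k-\log s_k\le\eps k\log\nu+O(1)$. Since $\eps$ is arbitrary, the second assertion follows by symmetry.
\end{proof}

\section{Examples with the largest possible lag}

The example in \cite[Section~1.2]{FN} is made from radial power maps on a sequence of rings. Ours add a small angular perturbation, which lets one orbit pass another. The delicate point is to do this without increasing the dilatations, particularly when $\mu=1$. Throughout this section, $0<\mu\le1<\lambda<\nu$ and $\nu'=(\lambda+\nu)/2$.

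We call a Lipschitz map $g:S^{n-1}\to S^{n-1}$ \emph{admissible of degree $d$} if it has two distinct periodic orbits, $\max_\theta\card g^{-1}(\theta)=d$, and almost everywhere its derivative has determinant $d$ and singular values in a fixed interval $[\sigma,\Sigma]$, where
\begin{equation}\label{adm}
\nu\mu^{n-1}\le\sigma^n\qquad\text{and}\qquad\Sigma^n\le\mu\nu^{n-1}.
\end{equation}

\begin{lemma}\label{lem:g}
For any $n\ge2$ and $0<\mu\le1<\lambda$, an admissible map exists for some $\nu>\lambda$. If $n=2$, then one of degree $d$ exists whenever $\mu\nu=d^2$.
\end{lemma}

\begin{proof}
For $n=2$ take $g(\theta)=\theta^d$ on the unit circle. Then $\sigma=\Sigma=d$, and $\{1\}$ and $\{e^{\pm2\pi i/(d+1)}\}$ are periodic orbits. Also $\nu=d^2/\mu$ exceeds $\lambda$ if $d$ is large.

For $n\ge3$ we use the angular part of a power map of the type introduced by Mayer \cite{Mayer}. There is a bi-Lipschitz map $Z$ with constant Jacobian from $Q=[0,1]^{n-1}$ onto a closed hemisphere. To obtain it, map $Q$ onto the unit ball using \cite{GHKR}, and then send radius $r$ to polar angle $\vartheta\in[0,\pi/2]$, where $r^{n-1}$ is proportional to $\int_0^\vartheta\sin^{n-2}u\,du$. Extend $Z$ to $\R^{n-1}$ by reflecting in the faces of cubes and in the equator. The fibres of $Z$ are then the orbits of the group $\Gamma$ of orientation preserving maps of the form $(u_i)\mapsto(\pm u_i+2a_i)$ with integers $a_i$.

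For an integer $j\ge2$, conjugation by $u\mapsto ju$ takes $\Gamma$ to a subgroup of index $d=j^{n-1}$. Hence $g(Z(u))=Z(ju)$ defines a Lipschitz map of maximal multiplicity $d$. Its Jacobian is $d$ and its singular values lie in $[j/H,jH]$, where $H$ is independent of $j$. It fixes $Z(0)$ and $Z(2/(j+1),0,\dots,0)$. Since $n\ge3$, the choice $\nu=j^2$ satisfies \eqref{adm} and $\nu>\lambda$ when $j$ is large.
\end{proof}

Fix an admissible map $g$ of degree $d$, with distinct periodic orbits $X$ and $Y$, and a smooth function $\chi:S^{n-1}\to[0,1]$ that equals $1$ on $X$ and $0$ on $Y$. Given $\phi,\eta:\R\to\R$, we define $f(0)=0$ and
\begin{equation}\label{deff}
f(e^{-t}\theta)=\exp\bigl(-\phi(t)-\eta(t)\chi(\theta)\bigr)\,g(\theta),\qquad t\in\R,\ \theta\in S^{n-1}.
\end{equation}

\begin{lemma}\label{lem:dil}
There are $c_0,\eps_0>0$ with the following property. Let $\phi$ and $\eta$ be continuous and piecewise affine, with $\phi(t)\ge\lambda t$ and $0\le\eta\le\eps_0$. Suppose that at almost every $t$ one of the following holds:
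\begin{itemize}
\item[(a)] $\mu\le\phi'\le\nu$ and $\eta=\eta'=0$;
\item[(b)] $\phi'\in\{\lambda,\nu'\}$ and $|\eta'|\le\eps_0$;
\item[(c)] $\mu=1$, $\phi'=1+c_0\eta^2$ and $\eta'=0$.
\end{itemize}
Then $f$ is quasiregular of polynomial type, $|f(x)|\le|x|^\lambda$, $i(0,f)=\deg f=d$, and
\begin{equation}\label{dil}
K_I(f)\le d\mu^{1-n},\qquad K_O(f)\le\nu^{n-1}/d.
\end{equation}
Both are equalities if each of the slopes $\mu$ and $\nu$ occurs on an interval where $\eta=0$.
\end{lemma}

\begin{proof}
The coordinates $(t,\theta)$ are conformal. In them the derivative of $f$ is
\[ D=\begin{pmatrix}p&v^{\mathsf T}\\0&g'\end{pmatrix},\qquad p=\phi'+\eta'\chi,\qquad v=\eta\nabla\chi, \]
and $\det D=pd$. If $v=0$, the inner and outer dilatations of $D$ are at most
\[ d\max\{p^{1-n},\,p\sigma^{-n}\}\qquad\text{and}\qquad d^{-1}\max\{p^{n-1},\,\Sigma^n/p\}. \]
By \eqref{adm}, these obey the bounds in \eqref{dil} for $\mu\le p\le\nu$, and do so strictly for $\mu<p<\nu$. This deals with (a). It also deals with (b) when $\eps_0$ is small, since the terms involving $\eta$ and $\eta'$ change the singular values by $O(\eps_0)$. When $v=0$, the number $p$ is itself a singular value, so the first bound in \eqref{dil} is attained if $p=\mu$ and the second if $p=\nu$.

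In case (c), we have $\sigma>1$ by \eqref{adm}. Put $\kappa=(\sigma^2-1)/2$ and suppose that $p^2+\kappa\le\sigma^2$. For a unit vector $(\xi,w)$,
\[ |D(\xi,w)|^2=p^2\xi^2+2p\xi\,(v\cdot w)+(v\cdot w)^2+|g'w|^2. \]
The modulus of the second term is at most each of
\[ \kappa|w|^2+p^2|v|^2\xi^2/\kappa\qquad\text{and}\qquad\kappa\xi^2+p^2|v|^2|w|^2/\kappa. \]
Using the first for a lower bound and the second for an upper bound, we find that
\[ p^2(1-|v|^2/\kappa)\le|D(\xi,w)|^2\le\Sigma^2(1+|v|^2/\kappa). \]
Choose $c_0$ so that $(1-|v|^2/\kappa)^{-n/2}$, and hence also $(1+|v|^2/\kappa)^{n/2}$, is at most $1+c_0\eta^2=p$ for small $\eta$. Then take $\eps_0$ small enough that this estimate and $p^2+\kappa\le\sigma^2$ hold for $\eta\le\eps_0$. The inner and outer dilatations of $D$ are now at most $dp^{2-n}\le d$ and $\Sigma^n/d\le\nu^{n-1}/d$, as required.

After decreasing $\eps_0$, we have $\mu\le p\le\nu$ in all cases. Clearly $|f(x)|\le|x|^\lambda$. Since $D$ is bounded, $|f'(x)|=O(|f(x)|/|x|)$, so $f$ is locally Lipschitz on $\R^n$, including at $0$. Thus $f$ is quasiregular. Finally, $f$ is a homeomorphism of $\R^n$ that preserves each ray from $0$, followed by $r\theta\mapsto rg(\theta)$. So it has polynomial type and $i(0,f)=\deg f=d$.
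\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Take $\nu$ and $g$ from Lemma~\ref{lem:g}; for the last assertion of the theorem take $\mu=d/K$ and $\nu=dK$. Fix $\eps\in(0,1)$ such that
\[ (\lambda+1)\eps\le\eps_0,\qquad 2c_0\lambda\eps\le1,\qquad 1+c_0\eps^2<\lambda. \]
Put $s_0=2/(\lambda-1)$ and $t_0=s_0+\eps$, and choose $x\in e^{-t_0}X$ and $y\in e^{-s_0}Y$. For a map of the form \eqref{deff}, the numbers $t_k=\tau(f^k(x))$ and $s_k=\tau(f^k(y))$ satisfy
\[ t_{k+1}=\phi(t_k)+\eta(t_k),\qquad s_{k+1}=\phi(s_k). \]

\smallskip\noindent\emph{The building blocks.}
For $t\le s_0$ let $\phi(t)=\lambda t$ and $\eta(t)=0$. We extend these functions continuously over the intervals $I_j=[s_j,s_{j+1}]$ in turn. On each $I_j$, the function $\phi$ will be affine with slope $\lambda$ or $\nu$, or else of \emph{type} $(P,p)$ for some $\mu\le p<\lambda<P\le\nu$. The latter means that $\phi$ has slope $P$ on the initial fraction $(\lambda-p)/(P-p)$ of $I_j$ and slope $p$ on the rest, so that its mean slope is $\lambda$.

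In every case $\phi$ is concave on $I_j$, and the ratio of lengths $|I_{j+1}|/|I_j|$ equals the mean slope, $\lambda$ or $\nu$. It follows that $\phi(t)\ge\lambda t$ for all $t$. Also $\phi(t)\le\nu t$ for $t\ge0$, and so
\begin{equation}\label{lengths}
2\lambda^j\le|I_j|\le2\nu^j,\qquad(\lambda-1)s_j\le|I_j|\le(\nu-1)s_j.
\end{equation}

\smallskip\noindent\emph{The construction.}
We proceed in rounds $N=0,1,2,\dots$. Round $N$ starts at a time $k_N$, with $k_0=0$, at which $\phi$ and $\eta$ have been defined up to $s_{k_N+N}$ and
\begin{equation}\label{start}
t_{k_N}=s_{k_N+N}+\eps,\qquad\eta(s_{k_N+N})=0.
\end{equation}
At each time $k$ in the round, $t_k$ will be an interior point of $I_{k+N}$. We record its position by
\[ b_k=s_{k+N+1}-t_k,\qquad z_k=1-b_k/|I_{k+N}|. \]
A \emph{step} consists of defining $\phi$ and $\eta$ on $I_{k+N}$, which determines $t_{k+1}$. Since $\phi$ is concave on this interval and $\eta\ge0$, the relative position $z_k$ does not decrease during a round. Each round has four stages.

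\emph{Stage 1.} Take $N$ steps with slope $\nu$ and $\eta=0$. These leave $z_k$ unchanged. At the resulting time $k=k_N+N$ we have $|I_{k+N}|=\nu^N|I_k|$, and so by \eqref{lengths},
\begin{equation}\label{burst}
\frac{t_k}{s_k}>\frac{s_{k+N}}{s_k}\ge\frac{\lambda-1}{\nu-1}\,\nu^N\qquad\text{for }k=k_N+N.
\end{equation}

\emph{Stage 2.} Take steps of type $(\nu,\mu)$ with $\eta=0$ until $z_k\ge z_*:=(\lambda-\mu)/(\nu'-\mu)$. Note that $(\lambda-\mu)/(\nu-\mu)<z_*<1$. If $z_k\le(\lambda-\mu)/(\nu-\mu)$, such a step multiplies $z_k$ by $\nu/\lambda$. Otherwise it multiplies $1-z_k$ by $\mu/\lambda$. Since initially $z_k=\eps/|I_{k_N+N}|$, the stage ends at a time
\begin{equation}\label{m}
m\le k_N+N+\frac{\log|I_{k_N+N}|}{\log(\nu/\lambda)}+O(1).
\end{equation}
Here and below, implied constants are independent of $N$.

\emph{Stage 3.} This stage ends when $b_k\le\eps$. If $\mu<1$, we continue with steps of type $(\nu,\mu)$ and $\eta=0$. Each multiplies $b_k$ by $\mu$, so the number of steps is at most
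\begin{equation}\label{count1}
\frac{\log|I_{m+N}|}{\log(1/\mu)}+O(1).
\end{equation}

If $\mu=1$, then $b_k$ has not decreased so far in this round, and so $b_m\ge2-\eps>1$. Put $h=\eps/b_m<\eps$. First take one step with slope $\lambda$, in which $\eta$ rises affinely from $0$ to $h$. This gives $0<b_{m+1}\le\lambda b_m$. Then, for as long as $b_k>\eps$, take steps of type $(\nu',1+c_0h^2)$ with $\eta=h$. For this type the slope changes at a relative position less than $z_*$, so $t_k$ lies in the second piece and
\[ b_{k+1}=(1+c_0h^2)b_k-h. \]
If $\eps<b_k\le\lambda b_m$, then $c_0hb_k\le c_0\lambda\eps\le\frac12$, and hence $0<b_{k+1}\le b_k-h/2$. The number of steps in this stage is therefore at most
\begin{equation}\label{count2}
2+2\lambda b_m/h\le2+2\lambda|I_{m+N}|^2/\eps.
\end{equation}

\emph{Stage 4.} Now $0<b_k\le\eps$. Give $\phi$ slope $\lambda$ on both $I_{k+N}$ and $I_{k+N+1}$. Let $\eta$ be affine on each of $[s_{k+N},t_k]$ and $[t_k,s_{k+N+2}]$, with
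\[ \eta(t_k)=\lambda b_k+\eps,\qquad\eta(s_{k+N+2})=0. \]
Both of these intervals have length greater than $1$, so $\eta$ and $|\eta'|$ are at most $(\lambda+1)\eps\le\eps_0$ on them. We get $t_{k+1}=s_{k+N+2}+\eps$. Thus \eqref{start} holds for round $N+1$, with $k_{N+1}=k+1$.

This defines $\phi$ and $\eta$ on $\R$, and they satisfy the hypotheses of Lemma~\ref{lem:dil}. Stage~2 is non-empty for large $N$, so equality holds in \eqref{dil}. Hence $f$ satisfies \eqref{munu}.

\smallskip\noindent\emph{The length of a round.}
We claim that there is a constant $N_0$ such that
\begin{equation}\label{rounds}
\Lambda(k_{N+1})\le N+N_0\quad\text{for all }N\ge0.
\end{equation}
Suppose first that $\mu<1$. Only $N(N+1)/2$ intervals have mean slope $\nu$ in rounds $0,\dots,N$. So during round $N$ we have $\log|I_{k+N}|=k\log\lambda+O(N^2+1)$. By \eqref{m} and \eqref{count1},
\[ m\le\frac{\log\nu}{\log(\nu/\lambda)}\,k_N+O(N^2+1),\qquad k_{N+1}\le\frac{\log(\lambda/\mu)}{\log(1/\mu)}\,m+O(N^2+1). \]
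Hence $k_{N+1}\le qk_N+O(N^2+1)$. Dividing by $q^{N+1}$ and summing shows that $k_N=O(q^N)$, which gives \eqref{rounds}.

Suppose next that $\mu=1$. Since $N\le k_N$, it follows from \eqref{lengths} and \eqref{m} that $m+N=O(k_N+1)$. By \eqref{count2}, we then have $k_{N+1}\le\exp(c_3(k_N+1))$ for some constant $c_3$. If $c_4$ is a sufficiently large constant, then $w_N=c_4(k_N+1)$ satisfies $w_{N+1}\le e^{w_N}$. Thus $\log^*k_{N+1}\le N+1+\log^*w_0$, and \eqref{rounds} holds here too.

Finally, any time $k\ge1$ belongs to some round $N$, that is, $k_N\le k<k_{N+1}$. Then $t_k>s_{k+N}$, and $N\ge\Lambda(k)-N_0$ by \eqref{rounds}. As $(s_j)$ is increasing, this proves (i). Part (ii) follows from the same bound on $N$ together with \eqref{burst}.
\end{proof}

\begin{rem}
No functions $\rho$ and $\beta$ as in Theorem~\ref{thm:bottcher}(i) exist for these maps, so the hypothesis of that theorem cannot be weakened to $i(x_0,f)\ge K_I(f)$ even when there is an exponent. Otherwise we could choose $N$ with $\rho^N(\beta(y))\le\beta(x)$. This would give $|f^{k+N}(y)|\le C^2|f^k(x)|$, and so $|f^{k+N+1}(y)|<|f^k(x)|$, for all large $k$, contrary to Theorem~\ref{thm:sharp}(i).
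\end{rem}

\section{Polynomial type mappings}

Let $\iota(x)=x/|x|^2$. If $f$ has polynomial type, then $\tilde f=\iota\circ f\circ\iota$ extends quasiregularly over $0$, with $\tilde f(0)=0$ and $i(0,\tilde f)=\deg f$; see \cite[Section~5]{FN}. As $\iota$ is a M\"obius map, the dilatations of $\tilde f$ near $0$ are at most those of $f$.

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
\mbox{}
\begin{enumerate}
\item After conjugating by a dilation, we may assume that $|f(z)|\ge|z|^\lambda$ for large $|z|$. Applying Theorem~\ref{thm:holder} and Lemma~\ref{lem:model} to $\tilde f$ shows that $\lambda\le\nu$, and gives a function $\phi$ that satisfies \eqref{slopes} and
\[ \bigl|\log|f(z)|-\phi(\log|z|)\bigr|\le c\quad\text{for large }|z|. \]
These estimates hold along the orbit of $x$, and also at points where the maximum modulus is attained. So, for large $k_0$, the sequences
\[ t_k=\log M^{k+k_0}(R,f),\qquad s_k=\log|f^{k+k_0}(x)| \]
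are chains with $t_{k+1}\ge\lambda t_k$ and $s_{k+1}\ge\lambda s_k$. The result follows from Proposition~\ref{prop:lag}.

\item Let $f_1$, $x_1$ and $y_1$ be the map and the points constructed in the proof of Theorem~\ref{thm:sharp}. Since $f_1$ has polynomial type and vanishes only at $0$, the map $f=\iota\circ f_1\circ\iota$ is quasiregular on $\R^n$, with the same degree and dilatations as $f_1$. It satisfies $|f(z)|\ge|z|^\lambda$, and the points $x=\iota(x_1)$ and $y=\iota(y_1)$ lie in $I(f)$.

Choose $j$ with $|x|\le M^j(R,f)$, and let $N\in\N$. The maximum modulus is increasing and $\Lambda(k)\to\infty$, so Theorem~\ref{thm:sharp}(i) gives
\[ |f^{k+j+N}(y)|<|f^k(x)|\le M^{k+j}(R,f) \]
for all large $k$. As $N$ was arbitrary, $y\notin A(f)$.\qedhere
\end{enumerate}
\end{proof}

\end{document}
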